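\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bU}{\overline{\Upsilon}}

\begin{document}

\title{Coerciveness and generalised Monge-Amp\`ere equations without geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Ghosh and Wang that a generalised Monge-Amp\`ere equation is solvable exactly when its functional is coercive. Both implications, as well as the lower bound for the $d_1$ distance, come from one type of parabolic equation. The proof uses no geodesics, no regularization of currents and no numerical criterion, and it works under weaker assumptions on the polynomials.
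\end{abstract}

\tableofcontents

\section{Introduction}

Many canonical metrics in K\"ahler geometry exist precisely when an energy functional is coercive. For constant scalar curvature metrics and the K-energy, this is a theorem of Berman-Darvas-Lu \cite{BDL} and Chen-Cheng \cite{CC}. Collins-Sz\'ekelyhidi \cite{CS} proved the corresponding statement for the J-equation, and Chu-Lee \cite{ChuLee} proved it for the hypercritical Leung-Yau-Zaslow (LYZ) equation in dimension at least four.

Chen-Ghosh-Wang \cite{CGW} extended these results to equations defined by Lin's right-Noetherian polynomials \cite{LinConvex}, among them the supercritical LYZ equation. To obtain a solution, they perturb a pair of polynomials so that their quotient remains concave, run the gradient flow, and regularize the limit current. To obtain coerciveness, they prove that a modified functional is convex along the geodesics constructed by Chen-Ghosh-Nie \cite{CGN}.

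Chen-Liu-Nie \cite{CLN} then found a second proof, which needs no concavity of the quotient and also covers polynomials of lower degree. It replaces the flow by resolution of singularities and the numerical criterion of Fu-Li-Zhang-Zhang. Both proofs rely on geodesics in both directions, since the lower bound for $d_1$ is itself obtained from geodesics.

The purpose of this paper is to give a direct proof. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$. Fix a smooth closed real $(1,1)$-form $\chi$, and put $\chi_\varphi=\chi+\ddc\varphi$. For $i=1,2$, consider a polynomial and its polarization
\[
 f_i(x)=\sum_{k=0}^n c_k^{(i)}\binom nk x^k,\qquad
 g_i(\lambda)=\sum_{k=0}^n c_k^{(i)}\sigma_k(\lambda),\qquad c_n^{(i)}=1 .
\]
After translating $x$ and adding a multiple of $\omega$ to $\chi$, we may take $c_{n-1}^{(2)}=-1$. We evaluate $g_i$ on a $(1,1)$-form through its eigenvalues with respect to $\omega$, so that
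\[
 g_i(\chi_\varphi)\,\omega^n=\sum_{k=0}^n c_k^{(i)}\binom nk\chi_\varphi^k\wedge\omega^{n-k}.
\]
Let $\Upsilon_i=\Upsilon_{g_i}$ be the convex set recalled in Section \ref{sec:prelim}, and assume that $0$ belongs to
\[
 \HH=\{\varphi\in C^\infty(X,\RR):\chi_\varphi\in\Upsilon_2\}.
\]
The distance $d_1$ is the infimum of the lengths $\int_0^1\int_X|\dot\varphi_t|\,g_2(\chi_{\varphi_t})\,\omega^n\,dt$ of smooth paths in $\HH$ with given endpoints. The functionals $I_i$ and $J_i=-I_i$ are determined by
\[
 I_i(0)=0,\qquad \frac{d}{dt}I_i(\varphi_t)=\int_X\dot\varphi_t\,g_i(\chi_{\varphi_t})\,\omega^n .
\]
Put $V_i=\int_Xg_i(\chi)\,\omega^n$ and $v_2=V_2/\int_X\omega^n>0$. We write $r(f)$ for the largest real root of $f$.

\begin{thm}\label{thm:main}
Suppose that $f_1,f_2$ are right-Noetherian, $f_2\prec f_1$, $V_1=0$, and
\begin{equation}\label{eq:gap}
 r(f_2^{(k)})<r(f_1^{(k)})\qquad\text{for }0\le k\le n-1 .
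\end{equation}
Then the following statements are equivalent.
\begin{enumerate}
\item Some $\varphi\in\HH$ satisfies $g_1(\chi_\varphi)=0$ and $I_2(\varphi)=0$.
\item There are $\delta>0$ and $C$ such that $J_1(\varphi)\ge\delta\,d_1(0,\varphi)-C$ for every $\varphi\in\HH$ with $I_2(\varphi)=0$.
\end{enumerate}
\end{thm}

This contains Theorem 1.1 of \cite{CGW}. There $f_2\prec f_1$ is assumed to hold \emph{strongly strictly}, which means that for each $k<n$ the quotient $f_1^{(k)}/f_2^{(k)}$ tends to $-\infty$ as $x\downarrow r(f_2^{(k)})$. In that case $f_1^{(k)}$ is negative somewhere to the right of $r(f_2^{(k)})$, so \eqref{eq:gap} holds. The further assumption of ideal proper position made in \cite{CGW} is not needed.

Here is the idea of the proof. Given a convex set $K$ of Hermitian matrices, we let a potential sink wherever $\chi_u\notin K$. Up to smoothing and a barrier term, the equation is
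\begin{equation}\label{eq:model}
 \dot u=-\dist(\chi_u,K)^2 .
\end{equation}
It is concave simply because $K$ is convex. It decreases every functional $J_G$ whose polynomial $G$ is nonpositive outside $K$. Moreover, $\chi_u$ approaches $K$ \emph{uniformly} as soon as $u$ sinks at a sublinear rate.

If $J_1$ is coercive, we place $K$ strictly inside the subsolution cone. The energy stays bounded and the complex Hessian grows at most exponentially, which forces sublinear sinking. So the flow reaches a smooth subsolution in finite time, and Lin's theorem \cite{LinSolve} gives a solution. If a solution exists, we take $K$ slightly larger than $\Upsilon_1$. The flow then carries any potential to a region where coerciveness can be checked along straight segments. Apart from standard parabolic theory, the only inputs are the four theorems recalled in Section \ref{sec:prelim}.

Several ingredients have earlier sources. Bounding the energy of a perturbed functional in order to exclude Lelong numbers is the strategy of \cite{CS,CGW}. One-sided flows like \eqref{eq:model} were used for convex envelopes by Vese \cite{Vese} and Carlier-Galichon \cite{CG}. The time monotonicity in Section \ref{sec:flow} is an estimate of Aronson-B\'enilan type \cite{AB}. The flow in Section \ref{sec:distance} is modelled on Krylov's parabolic Monge-Amp\`ere equation \cite{Krylov}, and it plays the role of the rooftop envelope in Darvas's work \cite{Darvas}. Smaller borrowings are noted where they occur.

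Sections 2-3 contain the quoted results and the pointwise inequalities. Section 4 treats the flow, and Sections 5-6 apply it to the $d_1$ distance and to convex sets. Sections 7 and 8 prove the two implications, and Section 9 gives examples.

\paragraph{Declaration on the use of AI.} The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}[Definition 2.1 of \cite{LinConvex}, Theorem 10.12 of \cite{FMG}]\label{def:RN}
A monic polynomial $f$ of degree $n$ is \emph{right-Noetherian} if the roots $r(f^{(k)})$ exist for $k<n$ and $r(f)\ge r(f')\ge\cdots\ge r(f^{(n-1)})$. For two such polynomials, $f_2\prec f_1$ means that for each $k<n$ we have $r(f_2^{(k)})\le r(f_1^{(k)})$ and $f_1^{(k)}\le0$ on $[r(f_2^{(k)}),r(f_1^{(k)}))$.
\end{defn}

Let $g$ be a multi-affine polynomial in $m$ variables with top term $\lambda_1\cdots\lambda_m$. For $I\subset\{1,\dots,m\}$ write $\partial_I=\prod_{i\in I}\partial_i$, and set
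\[
 \Upsilon_g=\{\lambda\in\RR^m:\partial_Ig(\lambda)>0\text{ for all }I\}.
\]
By Taylor's formula this set passes the \emph{positive ray test} (PRT): it is preserved by adding vectors with nonnegative entries. Our normalization gives $\lambda_i>1$ on $\Upsilon_2$. The \emph{subsolution cone} of $g_1$ is
\[
 \mathcal C=\{\lambda\in\RR^n:\partial_Ig_1(\lambda)>0\text{ for all }I\ne\emptyset\}.
\]

\begin{thm}[Theorems 1.1-1.3 of \cite{LinConvex}; Theorems 8.2, 12.1 and 13.3 of \cite{FMI}]\label{thm:convex}
Let $f,\tilde f$ be monic right-Noetherian polynomials of degree $n$, with polarizations $g,\tilde g$.
\begin{enumerate}
\item $\Upsilon_g$ is a connected component of $\{g>0\}$, and it is convex.
\item The functions $\log g$ and $g/\partial_ig$ are concave on $\Upsilon_g$.
\item If $r(\tilde f^{(k)})\le r(f^{(k)})$ for all $k<n$, then $\Upsilon_g\subset\Upsilon_{\tilde g}$.
\end{enumerate}
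\end{thm}

\begin{thm}[Theorems 6.14 and 8.13 and Lemma 9.5 of \cite{FMG}]\label{thm:proper}
If $f_2\prec f_1$, then $\Upsilon_1=\Upsilon_2\cap\{g_1>0\}$, and $F=g_1/g_2$ is nondecreasing in each variable on $\Upsilon_2$.
\end{thm}

Put $\one=(1,\dots,1)$. For $\lambda\in\Upsilon_2$, the rational function $F(\lambda+t\one)$ of $t\ge0$ is nondecreasing and tends to $1$, so it cannot vanish on an interval. It follows that
\begin{equation}\label{eq:closure}
 \Upsilon_2\cap\{g_1\ge0\}\subset\bU_1 .
\end{equation}

\begin{thm}[Theorem 1.4 of \cite{LinSolve}; see also Theorem 1.1 of \cite{FMS}]\label{thm:lin}
Let $f_1$ be right-Noetherian with $r(f_1')<r(f_1)$, and let $V_1=0$. If $\chi_u\in\mathcal C$ for some smooth $u$, then there is a smooth $\varphi$ with $\chi_\varphi\in\partial\Upsilon_1$. In particular, $g_1(\chi_\varphi)=0$.
\end{thm}

The last quoted result is the uniform Skoda theorem \cite{Zeriahi}, applied to a family of bounded energy. The closure of such a family is compact and has zero Lelong numbers by Corollaries 2.7 and 1.8 of \cite{GZ}.

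\begin{thm}[\cite{GZ,Zeriahi}]\label{thm:skoda}
Let $\chi$ be K\"ahler and let $B,p>0$. There is $C$ such that $\int_Xe^{-pu}\omega^n\le C$ for all smooth $u$ with $\chi_u>0$, $\sup u=0$ and $\int_X(-u)\chi_u^n\le B$.
\end{thm}

We identify a symmetric subset of $\RR^n$ with the set of matrices in $\Herm(n)$ whose eigenvalues lie in it, and we do the same for functions. This preserves convexity \cite{Davis}, and PRT becomes invariance under adding semipositive matrices. We abbreviate $K+s\one$ to $K+s$. Distances in $\Herm(n)$ are taken in the Hilbert-Schmidt norm. If $K$ is closed and passes PRT, then
\begin{equation}\label{eq:dist}
 \dist(\alpha,K)\le s\quad\Longrightarrow\quad\alpha\in K-s .
\end{equation}

For any symmetric multi-affine polynomial $G$, define $I_G$ and $J_G=-I_G$ in the same way as $I_i$ and $J_i$. The integral $\int_XG(\chi_u)\,\omega^n$ does not depend on $u$. Integration by parts gives
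\begin{equation}\label{eq:second}
 \frac{d^2}{dt^2}J_G(\varphi+tu)=\int_X\sum_i\partial_iG(\lambda)\,|u_i|^2\,\omega^n ,
\end{equation}
where $u_i$ are the components of $\partial u$ in a unitary frame in which $\chi_{\varphi+tu}=\operatorname{diag}(\lambda)$. Thus $I_2$ is increasing and concave on the convex set $\HH$. We measure the size of $u\in\HH$ by
\[
 E(u)=V_2\sup u-I_2(u)\ge0 .
\]
Both $E$ and $J_1$ are unchanged when a constant is added to $u$. Since $\chi_u>0$, Green's formula gives
\begin{equation}\label{eq:green}
 \int_X(\sup u-u)\,\omega^n\le C\qquad\text{for all }u\in\HH .
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line. From now on the hypotheses of Theorem \ref{thm:main} are in force.

\section{Volume comparison and the sign of $g_1$}

The first lemma is a variant of Proposition 4.1 of \cite{CGW}.

\begin{lem}\label{lem:volume}
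Let $g,q$ be multi-affine in $m$ variables, where $g$ has top term $\lambda_1\cdots\lambda_m$, and let $s>0$. On $\bU_g+s$ we have $g\ge s^m$ and $|q|\le Cg$, where $C=C(g,q,s)$.
\end{lem}
\begin{proof}
For $\mu\in\bU_g$, all terms of $g(\mu+s\one)=\sum_Is^{|I|}\partial_Ig(\mu)$ are nonnegative, and one of them is $s^m$. The top term of $\partial_Ig$ is $\prod_{j\notin I}\lambda_j$, so the $\partial_Ig$ form a basis of the multi-affine polynomials. Now expand $\mu\mapsto q(\mu+s\one)$ in this basis.
\end{proof}

Next we enlarge $\Upsilon_1$ by changing the constant term of $f_1$, as in Section 2 of \cite{CLN}.

\begin{lem}\label{lem:omega}
We have $r(f_1')<r(f_1)$. Moreover, there are $\eta>0$ and an open convex symmetric set $\Omega$ passing PRT such that
\[
 \bU_1\subset\Omega\subset\mathcal C\cap(\Upsilon_2+3\eta),\qquad \chi\in\Upsilon_2+3\eta .
\]
\end{lem}
\begin{proof}
Suppose that $r(f_1')=r(f_1)=r$. By Definition \ref{def:RN} and \eqref{eq:gap}, both $f_1$ and $f_1'$ are nonpositive just to the left of $r$. Since $f_1(r)=0$, this forces $f_1\equiv0$, which is absurd.

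So $r(f_1)$ is a simple root, and for small $c>0$ we have $r(f_1+c)>\max\{r(f_1'),r(f_2)\}$. Then $f_1+c$ is right-Noetherian, and we put $\Omega=\Upsilon_{g_1+c}\subset\mathcal C$. The connected set $\bU_1$ meets $\Omega$ and lies in $\{g_1+c>0\}$, so it lies in $\Omega$. For small $\eta$, Theorem \ref{thm:convex}(3) applies to $f_1+c$ and $f_2(x-3\eta)$, and gives $\Omega\subset\Upsilon_2+3\eta$. The condition on $\chi$ holds for small $\eta$ by compactness.
\end{proof}

We fix $\Omega$ and $\eta$. Each implication of Theorem \ref{thm:main} uses one part of the following lemma.

\begin{lem}\label{lem:sign}
\begin{enumerate}
\item For every small $\delta>0$ there is $\sigma\in(0,\eta)$ such that
\[
 g_1-\delta g_2+2\delta v_2\le0\quad\text{on }(\bU_2+2\eta)\setminus(\Omega+\sigma).
\]
\item For every $\sigma>0$ there is $\epsilon>0$ such that
\[
 g_1+\epsilon g_2\le0\quad\text{on }\Upsilon_2\setminus(\Upsilon_1-\sigma).
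\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:closure}, $g_1<0$ on the closed set $S=(\bU_2+\eta)\setminus\Omega$. On $S$ we have $\lambda_i>1$ and, by Lemma \ref{lem:volume}, $\lambda_1\cdots\lambda_n\le Cg_2$. So $S\cap\{g_2\le4v_2\}$ is compact, and $g_1\le-2\delta v_2$ there when $\delta$ is small. Hence $g_1\le\delta(g_2/2-2v_2)$ on all of $S$.

If $\sigma<\eta$ and $\lambda\in(\bU_2+2\eta)\setminus(\Omega+\sigma)$, then $\mu=\lambda-\sigma\one\in S$. Taylor's formula and Lemma \ref{lem:volume} give $g_1(\lambda)\le g_1(\mu)+C\sigma g_2(\mu)$. Choose $\sigma$ with $C\sigma\le\delta/2$, and use $g_2(\mu)\le g_2(\lambda)$.

(2) Choose $R>\sigma$ so that $F\ge1/2$ whenever all $\lambda_i\ge R$. Given $\lambda\in\Upsilon_2\setminus(\Upsilon_1-\sigma)$, put $\phi(t)=F(\lambda+t\one)$ and $q(t)=g_2(\lambda+t\one)$ for $t\ge0$. By Theorem \ref{thm:proper}, $\phi(\sigma)\le0$ and $\phi'=N/q^2$, where $N\ge0$ is a polynomial of degree at most $2n$. On polynomials of bounded degree, the $L^1$ norms over any two bounded intervals are equivalent. Since $q$ is increasing, we obtain
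\[
 \phi(\sigma)-\phi(0)\ge\frac1{q(\sigma)^2}\int_0^\sigma N\ge\frac c{q(\sigma)^2}\int_\sigma^RN\ge c\bigl(\phi(R)-\phi(\sigma)\bigr)\ge\frac c2 ,
\]
where $c=c(n,\sigma,R)$. Thus $F(\lambda)\le-c/2$.
\end{proof}

\section{Long-time existence of the flow}\label{sec:flow}

Let $D:\Upsilon_2\to(0,\infty)$ be a smooth, convex, unitarily invariant function whose derivative $dD=(D^{i\bar j})$ is negative definite. Given $\varphi\in\HH$ and a smooth function $h>0$ on $X\times[0,T]$, we consider
\begin{equation}\label{eq:flow}
 \dot u=-h\,D(\chi_u)^2,\qquad u_0=\varphi .
\end{equation}

\begin{prop}\label{prop:flow}
Put $\kappa=\max|\dot h/h|$, and let $M>0$ satisfy
\[
 M^2\ge e^{\kappa T}\,\frac{\max h}{\min h}\,\max_XD(\chi_\varphi)^2 .
\]
Suppose that $\{D\le M\}$ is closed in $\Herm(n)$ and that $|dD|\le A$ on this set. Then \eqref{eq:flow} has a smooth solution $u_t\in\HH$ on $[0,T]$, and $D(\chi_{u_t})\le M$. If $h\equiv1$, then in addition:
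\begin{enumerate}
\item $\tr_\omega\chi_{u_t}\le Ce^{Ct}$, where $C$ depends only on $X,\omega,\chi_\varphi,M$ and $A$;
\item $-t^2\dot u$ is nondecreasing in $t$.
\end{enumerate}
\end{prop}
\begin{proof}
The linearized operator $L=-2hD\,D^{i\bar j}\partial_i\partial_{\bar j}$ is elliptic, so a solution exists for a short time. The speed $w=-\dot u=hD^2$ satisfies
\[
 (\partial_t-L)w=(\dot h/h)\,w ,
\]
and the maximum principle gives $D(\chi_u)\le M$.

The estimate for $\tau=\tr_\omega\chi_u$ is the usual one, as in Section 7 of \cite{CGW}. Let $\Delta=\tr_\omega\ddc$. We use the convexity of $D$, the closedness of $\chi_u$ and the commutation of covariant derivatives. As $|\chi_u|\le\tau$, they give
\[
 \Delta D(\chi_u)\ge D^{i\bar j}\tau_{i\bar j}-CA\tau .
\]
Also, by the Cauchy-Schwarz inequality,
\[
 \Delta(hD^2)\ge2hD\,\Delta D-\bigl(2|\partial h|^2/h+|\Delta h|\bigr)D^2 .
\]
Since $\dot\tau=-\Delta(hD^2)$ and $\tau\ge n$, we get $(\partial_t-L)\tau\le C\tau$. Hence $\tau\le Ce^{Ct}$, which proves (1).

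Thus $\chi_u$ stays in a compact convex subset of $\Upsilon_2$, on which the equation is concave and uniformly parabolic. The Evans-Krylov estimate for solutions with bounded complex Hessian (Section 5 of \cite{Chu}) and the Schauder estimates bound all derivatives of $u$. So the solution extends to $[0,T]$.

For (2), differentiate $w=D(\chi_u)^2$ twice in $t$. By the convexity of $D$,
\[
 (\partial_t-L)\dot w\ge2\bigl(\partial_tD(\chi_u)\bigr)^2=\frac{\dot w^2}{2w}.
\]
Therefore $Q=t\dot w+2w$ satisfies
\[
 (\partial_t-L)Q\ge\dot w+\frac{t\dot w^2}{2w}=\frac{\dot w}{2w}\,Q .
\]
Since $Q>0$ at $t=0$, the maximum principle gives $Q\ge0$. So $\partial_t(t^2w)=tQ\ge0$.
\end{proof}

\section{The $d_1$ distance}\label{sec:distance}

Part (1) below was proved with geodesics in Theorem 1.3 of \cite{CGN}. We obtain it from the flow. Part (2) is the elementary bound in Lemma 5.4 of \cite{CGW}.

\begin{prop}\label{prop:d1}
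Let $\varphi\in\HH$ and $\varphi_+=\max\{\varphi,0\}$.
\begin{enumerate}
\item $d_1(0,\varphi)\ge\int_X\varphi_+\,g_2(\chi_\varphi)\,\omega^n$.
\item If $I_2(\varphi)=0$, then $d_1(0,\varphi)\le2E(\varphi)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\varphi_t$, $0\le t\le1$, be a path in $\HH$ from $\varphi$ to $0$. For $\epsilon>0$ put
\[
 h=(\dot\varphi_t^2+\epsilon^2)^{1/2}\,g_2(\chi_{\varphi_t}),\qquad
 D^2=\frac{1+\epsilon P}{g_2},\qquad P=\sum_i\partial_ig_2 .
\]
We check the hypotheses of Proposition \ref{prop:flow}. By Theorem \ref{thm:convex}(2), $D^2$ is a sum of log-convex functions, so $D$ is convex. Each $g_2/\partial_ig_2$ is positive and concave on a set passing PRT, hence nondecreasing. Therefore
\[
 0<-\partial_j\log D^2\le\partial_jg_2/g_2\le D^2/\epsilon ,
\]
so $dD$ is negative definite and bounded on every sublevel set of $D$. These sets are closed, because $D^2\ge1/g_2$ and $g_2=0$ on $\partial\Upsilon_2$.

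Let $u_t$ solve \eqref{eq:flow} on $[0,1]$. If $u_t-\varphi_t$ attained its maximum over $X\times[0,1]$ at a positive time, then at that point $\dot u\ge\dot\varphi_t$ and $\chi_u\le\chi_{\varphi_t}$. But the second inequality gives
\[
 \dot u\le-hD(\chi_{\varphi_t})^2\le-(\dot\varphi_t^2+\epsilon^2)^{1/2}<\dot\varphi_t .
\]
So $u_t\le\varphi_t$. In particular $u_1\le0$. As $u_t$ decreases, we also have $u_1\le\varphi$, and thus $\varphi-u_1\ge\varphi_+$. By the concavity of $I_2$ and the equation,
\begin{align*}
 \int_X\varphi_+\,g_2(\chi_\varphi)\,\omega^n\le I_2(\varphi)-I_2(u_1)
 &=\int_0^1\!\!\int_Xh\bigl(1+\epsilon P(\chi_{u_t})\bigr)\,\omega^n\,dt\\
 &\le\int_0^1\!\!\int_Xh\,\omega^n\,dt+\epsilon\max h\int_XP(\chi)\,\omega^n .
\end{align*}
As $\epsilon\to0$, the last line tends to the length of the path.

(2) The segment from $\varphi$ to the constant $\sup\varphi$ is increasing, so its length is $I_2(\sup\varphi)-I_2(\varphi)=E(\varphi)$. The segment from $\sup\varphi$ to $0$ has length $V_2|\sup\varphi|=E(\varphi)$.
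\end{proof}

\section{Flowing towards a convex set}

We now make \eqref{eq:model} precise.

\begin{prop}\label{prop:descent}
Let $0<a<b$. Let $K\subset\bU_2+b$ be a nonempty closed convex symmetric set passing PRT, and let $\varphi\in\HH$ satisfy $\chi_\varphi\in\bU_2+b$. For every $T\ge1$ there is a smooth decreasing path $u_t\in\HH$, $0\le t\le2T$, with $u_0=\varphi$ and the following properties.
\begin{enumerate}
\item $\chi_{u_t}\in\bU_2+a$ and $\tr_\omega\chi_{u_t}\le Ce^{Ct}$, with $C$ independent of $T$.
\item $\dot u\ge-1/T$ wherever $\chi_u\in K$.
\item $\dist(\chi_{u_T},K)^2\le\frac2T\sup(\varphi-u_{2T})$ on $X$.
\item Let $G$ be a symmetric multi-affine polynomial with $G\le0$ on $(\bU_2+a)\setminus K$ and $|G|\le C_Gg_2$ on $K$. Then $J_G(u_t)\le J_G(\varphi)+2C_GV_2$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $M=1+\max_X\dist(\chi_\varphi,K)$, and define on $\Herm(n)$
\[
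 D_0=\dist(\,\cdot\,,K)+\frac M{b-a}\dist(\,\cdot\,,\bU_2+b).
\]
This function is convex, unitarily invariant and Lipschitz, and it vanishes exactly on $K$. In every nonzero semipositive direction it is nonincreasing and not constant, because $K$ passes PRT and consists of positive matrices.

Let $D$ be the convolution of $D_0$ with a Gaussian on $\Herm(n)$. Then $D$ is smooth, positive, convex and unitarily invariant, and $dD$ is negative definite. Also $|dD|$ is at most the Lipschitz constant of $D_0$, which is independent of $T$. By Jensen's inequality, and for small enough variance,
\[
 D_0\le D\le D_0+T^{-1/2}.
\]
Hence $D(\chi_\varphi)\le M$, and $\{D\le M\}\subset\bU_2+a\subset\Upsilon_2$ by \eqref{eq:dist}. Proposition \ref{prop:flow} with $h\equiv1$ now provides a path satisfying (1). Property (2) holds since $D^2\le1/T$ on $K$.

By Proposition \ref{prop:flow}(2),
\[
 u_T-u_{2T}\ge D(\chi_{u_T})^2\int_T^{2T}\frac{T^2}{t^2}\,dt\ge\frac T2\dist(\chi_{u_T},K)^2 ,
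\]
which gives (3). Finally, (4) follows by integrating
\[
 \frac d{dt}J_G(u_t)=\int_X|\dot u|\,G(\chi_u)\,\omega^n\le\frac1T\int_{\{\chi_u\in K\}}|G(\chi_u)|\,\omega^n\le\frac{C_GV_2}T .\qedhere
\]
\end{proof}

\section{Coerciveness implies existence}

We first show that a potential of bounded energy can have a large oscillation only if its complex Hessian is more than exponentially large.

\begin{lem}\label{lem:osc}
For any $B,p>0$ there is $C$ with the following property. If $\chi_u\in\bU_2+\eta$ and $E(u)\le B$, then
\[
 \sup u-\inf u\le\frac np\log\Lambda+C,\qquad\text{where }\Lambda=\sup\tr_\omega\chi_u .
\]
\end{lem}
\begin{proof}
We may assume that $\sup u=0$. For $0\le s\le1$ we have $\chi_{su}\in\bU_2+\eta$, so Lemma \ref{lem:volume} gives $g_2(\chi_{su})\,\omega^n\ge c\chi_{su}^n\ge cs^n\chi_u^n$. Hence
\[
 B\ge\int_0^1\!\!\int_X(-u)\,g_2(\chi_{su})\,\omega^n\,ds\ge\frac c{n+1}\int_X(-u)\chi_u^n ,
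\]
and Theorem \ref{thm:skoda} applies to $u$.

Take a coordinate ball of fixed radius $r_0$ centred at a minimum point of $u$. There the Euclidean Laplacian of $u$ is at most $C\Lambda$. So the mean of $u$ over the concentric ball of radius $r_0\Lambda^{-1/2}$ is at most $\inf u+C$. By Jensen's inequality,
\[
 c\,\Lambda^{-n}e^{-p(\inf u+C)}\le\int_Xe^{-pu}\omega^n\le C .
\]
Taking logarithms proves the lemma.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{thm:main}]
If $\chi_u\in\bU_2+\eta$ and $I_2(u)=0$, then Proposition \ref{prop:d1}(1), Lemma \ref{lem:volume} and \eqref{eq:green} give
\[
 d_1(0,u)\ge\eta^n\int_Xu\,\omega^n\ge\frac{\eta^n}{v_2}E(u)-C .
\]
Since $J_1$ and $E$ are unchanged by adding constants, coerciveness yields $\delta_0>0$ such that
\begin{equation}\label{eq:coercive-E}
 J_1(u)\ge\delta_0E(u)-C\qquad\text{whenever }\chi_u\in\bU_2+\eta .
\end{equation}

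Choose $\delta<\delta_0$ and $\sigma$ as in Lemma \ref{lem:sign}(1). Apply Proposition \ref{prop:descent} with
\[
 \varphi=0,\quad a=2\eta,\quad b=3\eta,\quad K=\overline\Omega+\sigma,\quad G=g_1-\delta g_2+2\delta v_2 .
\]
The constant $C_G$ exists by Lemma \ref{lem:volume}. All constants below are independent of $T$.

Write $u=u_{2T}$ and $s=-\sup u\ge0$. Then $I_2(u)=-V_2s-E(u)$ and $-v_2\int_Xu\,\omega^n\ge V_2s$. By property (4) and \eqref{eq:coercive-E},
\[
 C\ge J_G(u)=J_1(u)+\delta I_2(u)-2\delta v_2\int_Xu\,\omega^n\ge(\delta_0-\delta)E(u)+\delta V_2s-C .
\]
So $E(u)$ and $s$ are bounded. By property (1) and Lemma \ref{lem:osc}, for every $p>0$ we have
\[
 \sup(-u_{2T})\le\frac{CT}p+C_p ,
\]
where $C$ does not depend on $p$. Thus $\sup(-u_{2T})=o(T)$ as $T\to\infty$.

For large $T$, property (3) now gives $\dist(\chi_{u_T},K)\le\sigma/2$. By \eqref{eq:dist},
\[
 \chi_{u_T}\in\overline\Omega+\sigma/2\subset\Omega\subset\mathcal C .
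\]
Theorem \ref{thm:lin} and Lemma \ref{lem:omega} provide a smooth $\varphi$ with $\chi_\varphi\in\partial\Upsilon_1\subset\Upsilon_2$. Adding a constant makes $I_2(\varphi)=0$.
\end{proof}

\section{Existence implies coerciveness}

Let $\varphi_*\in\HH$ be a solution. By Proposition \ref{prop:d1}(2), it is enough to find $\delta>0$ and $C$ such that
\begin{equation}\label{eq:goal}
 J_1(\varphi)\ge\delta E(\varphi)-C\qquad\text{for all }\varphi\in\HH .
\end{equation}
Replacing $\chi$ by $\chi_{\varphi_*}$ and $\varphi$ by $\varphi-\varphi_*$ changes $J_1$ and $E$ by bounded amounts. So we may assume that $g_1(\chi)=0$, and then $\chi\in\bU_1$ by \eqref{eq:closure}.

We begin with potentials that lie almost in $\Upsilon_1$. The comparison of norms of polynomials in the following proof is also used in Lemma 9.2 of \cite{CGW}.

\begin{lem}\label{lem:near}
There are $\sigma\in(0,\eta)$, $\delta_1>0$ and $C$ such that $J_1(u)\ge\delta_1E(u)-C$ for all $u\in\HH$ with $\chi_u\in\bU_1-2\sigma$.
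\end{lem}
\begin{proof}
By compactness, $\chi\in\Omega+4s$ for some $s\in(0,1)$. Let $2\sigma\le s$, and let $\lambda$ be the eigenvalues of $\chi_{tu}$, where $0\le t\le1$. By convexity,
\[
 \lambda\in\Omega+4s(1-t)-2\sigma t .
\]
Put $\pi_i=\prod_{j\ne i}\lambda_j$, and recall that $\lambda_j>1$ and $\Omega\subset\mathcal C$. With constants independent of $u$ and $\sigma$, we have three bounds.
\begin{itemize}
\item If $t\le1/2$, then $\lambda\in\Omega+s$. Lemma \ref{lem:volume}, applied to $\partial_ig_1$ in the other $n-1$ variables, gives $\partial_ig_1(\lambda)\ge c\pi_i$.
\item For all $t$ we have $\partial_ig_1(\lambda+2\sigma\one)>0$, and so $\partial_ig_1(\lambda)\ge-C\sigma\pi_i$.
\item For all $t$ we have $\partial_ig_2(\lambda)\le C\pi_i$.
\end{itemize}
The function
\[
 q(t)=\int_X\sum_i\pi_i|u_i|^2\,\omega^n=n\int_X\sqrt{-1}\partial u\wedge\bar\partial u\wedge\chi_{tu}^{n-1}
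\]
is a polynomial of degree less than $n$, and it is nonnegative on $[0,1]$. Hence $\int_0^{1/2}q\ge c_n\int_0^1q$ for some $c_n>0$. Taylor's formula, \eqref{eq:second} and $g_1(\chi)=0$ give, for small $\sigma$,
\[
 J_1(u)=\int_0^1(1-t)\frac{d^2}{dt^2}J_1(tu)\,dt\ge\frac c2\int_0^{1/2}q-C\sigma\int_0^1q\ge\frac{c\,c_n}4\int_0^1q .
\]
In the same way, using \eqref{eq:green} for the first inequality,
\[
 E(u)-C\le\int_Xu\,g_2(\chi)\,\omega^n-I_2(u)=\int_0^1(1-t)\frac{d^2}{dt^2}J_2(tu)\,dt\le C\int_0^1q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{thm:main}]
Take $\sigma$ from Lemma \ref{lem:near} and then $\epsilon$ from Lemma \ref{lem:sign}(2). Put
\[
 K=\bU_1-\sigma\subset\bU_2+2\eta,\qquad G=g_1+\epsilon g_2 .
\]
Lemma \ref{lem:volume} gives a constant $C_G$ with $|G|\le C_Gg_2$ on $K$. Let $\varphi\in\HH$ be arbitrary. Choose $b\in(0,2\eta)$ with $\chi_\varphi\in\bU_2+b$, and apply Proposition \ref{prop:descent} with $a=b/2$.

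At a minimum point of $u_t$ we have $\chi_{u_t}\ge\chi$, so $\chi_{u_t}\in K$ and $\dot u\ge-1/T$ there. Hence $u_{2T}\ge\inf\varphi-2$. By property (3) and \eqref{eq:dist}, we can choose $T$, depending on $\varphi$, so that $u=u_T\le\varphi$ satisfies
\[
 \chi_u\in\bU_1-2\sigma\subset\bU_2+\eta .
\]
All constants below are independent of $\varphi$. Property (4) and Lemma \ref{lem:near} give
\[
 J_1(\varphi)\ge\delta_1E(u)+\epsilon\bigl(I_2(\varphi)-I_2(u)\bigr)-C .
\]
For $0<s\le1$, the form $(1-s)\chi_\varphi+s\chi_u$ lies in $\bU_2+s\eta$, where $g_2\ge(s\eta)^n$. Integrating along this segment, we find
\[
 I_2(\varphi)-I_2(u)\ge\frac{\eta^n}{n+1}\int_X(\varphi-u)\,\omega^n\ge0 .
\]
On the other hand, $I_2(u)\le I_2(\varphi)$ and \eqref{eq:green} give
\[
 E(\varphi)\le E(u)+V_2(\sup\varphi-\sup u)\le E(u)+v_2\int_X(\varphi-u)\,\omega^n+C .
\]
Since $E(u)\ge0$, these three inequalities imply \eqref{eq:goal}.
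\end{proof}

\section{Examples}

The hypotheses on the polynomials can be read off from their roots. For the J-equation, take $f_1=x^{n-1}(x-1)$ and $f_2=x^n$. Then $r(f_1^{(k)})=(n-k)/n$ and $r(f_2^{(k)})=0$, and $f_1^{(k)}\le0$ between these two points.

For the supercritical LYZ equation, take $0<\beta_1<\beta_2<\pi$ and
\[
 f_i(x)=\Im\bigl(e^{\sqrt{-1}\beta_i}(x-\sqrt{-1})^n\bigr)/\sin\beta_i .
\]
Then $f_i^{(k)}(x)$ has the sign of $\sin(\beta_i-(n-k)\operatorname{arccot}x)$, where $\operatorname{arccot}x\in(0,\pi)$. So its largest root is $\cot(\beta_i/(n-k))$, and Definition \ref{def:RN} and \eqref{eq:gap} follow at once.

Finally, the pair $f_1=x(x-1)$, $f_2=x(x+1)$ from Remark 3.2 of \cite{CGW} satisfies our hypotheses, although $f_1/f_2$ stays bounded as $x\downarrow r(f_2)$. It is therefore covered by neither \cite{CGW} nor \cite{CLN}. In the other direction, \cite{CLN} treats polynomials of degree less than $n$ and some pairs for which \eqref{eq:gap} fails when $k\ge1$. We do not address those cases.

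\end{document}
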